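# Moment-curve rigidity from two generating functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crespo Ruiz and Santos proved that bar-and-joint rigidity on the moment curve, cofactor rigidity on the parabola, and hyperconnectivity of the vectors $(1,t,\dots,t^{d-1})$ define the same matroid. We prove this with the column scaling that settles the case $d=1$, applied to truncated power series. Reading $(1,t,\dots,t^{d-1})$ as $1/(1-tz)$ gives bar-and-joint rigidity. Reading it as $e^{tz}$ gives cofactor rigidity. The same scaling also proves their theorem on bipartite graphs.

## 1. The theorem and previous work

Our matrices have one row for each pair $i<j$ in $\{1,\dots,n\}$. We regard each block of $d$ columns as a single column with entries in $\mathbb R^d$. We write $v\,e_i$ for the row with $v\in\mathbb R^d$ in column $i$ and zeros elsewhere.

For $p_1,\dots,p_n\in\mathbb R^d$ and $q_1,\dots,q_n\in\mathbb R^2$, the three matrices are:

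| Matrix | Row $ij$ |
|---|---|
| hyperconnectivity, $H(p)$ (Kalai [5]) | $p_j\,e_i-p_i\,e_j$ |
| bar-and-joint rigidity, $R(p)$ | $(p_i-p_j)\,(e_i-e_j)$ |
| $C^{d-2}_{d-1}$-cofactor rigidity, $C(q)$ (Whiteley [9]) | $c(q_i-q_j)\,(e_i-e_j)$ |

Here $c(x,y)=(x^{d-1},x^{d-2}y,\dots,y^{d-1})$. The *matroid* of a matrix records which sets of rows are linearly independent over $\mathbb R$. Multiplying rows by nonzero real numbers does not change it.

**Theorem 1** (Crespo Ruiz and Santos [3, Theorem 1.1]). *Let $d\ge1$, let $t_1,\dots,t_n$ be distinct real numbers, and put*
$$h_i=(1,t_i,\dots,t_i^{d-1}),\qquad m_i=(t_i,t_i^2,\dots,t_i^d),\qquad q_i=(t_i,t_i^2).$$
*Then $H(h)$, $R(m)$ and $C(q)$ have the same matroid. If no $t_i$ is zero, this is also the matroid of $H(m)$.*

**Previous work.** The only earlier proof I know is the original one [3, §2]. It introduces a fourth family of matrices, which depend on a choice of polynomial basis at each vertex. It shows that their matroid is independent of these choices, and then finds choices that give the three matrices up to row scaling. A separate invariance lemma gives the statement about $H(m)$.

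The later papers [2, 4, 7] quote the result from [3]. Related results include the dualities with symmetric and exterior powers in [1], and a criterion in [8] for a representable abstract $2$-rigidity matroid to come from a hyperconnectivity matrix.

**What is new.** The contribution is the proof. All parts of Theorem 1 follow from one operation, $(*)$ below, together with the geometric series and the law $e^{a+b}=e^ae^b$. No result from the literature is used.

## 2. Proof of Theorem 1

Identify $\mathbb R^d$ linearly with a commutative real algebra $A$, and let $u_1,\dots,u_n$ be invertible elements of $A$. For each $i$, multiply column $i$ of $H(u)$ by $u_i$. This is reversible and $\mathbb R$-linear, so it preserves the matroid. Its effect on row $ij$ is
$$u_j\,e_i-u_i\,e_j\ \longmapsto\ u_iu_j\,(e_i-e_j).\tag{$*$}$$

We take $A=\mathbb R[[z]]/(z^d)$, the algebra of power series modulo $z^d$.

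**Bar-and-joint rigidity.** Identify $(a_0,\dots,a_{d-1})$ with $\sum a_kz^k$. Then $h_i=1/(1-t_iz)$ is invertible, and
$$m_i-m_j=\frac{t_i}{1-t_iz}-\frac{t_j}{1-t_jz}=(t_i-t_j)\,h_ih_j .$$
So $(*)$ turns $H(h)$ into $R(m)$, up to the nonzero row factors $t_i-t_j$.

If no $t_i$ is zero, then $m_i=t_ih_i$ is invertible too, and $m_im_j=t_it_j\,h_ih_j$. So $(*)$ turns $H(h)$ and $H(m)$ into the same matrix, up to the nonzero row factors $t_it_j$.

**Cofactor rigidity.** Identify $(a_0,\dots,a_{d-1})$ with $\sum a_kz^k/k!$ instead. Then $h_i=e^{t_iz}$ is invertible. Since $q_i-q_j=(t_i-t_j)\,(1,\,t_i+t_j)$, we have
$$c(q_i-q_j)=(t_i-t_j)^{d-1}e^{(t_i+t_j)z}=(t_i-t_j)^{d-1}\,h_ih_j .$$
So $(*)$ turns $H(h)$ into $C(q)$, up to the nonzero row factors $(t_i-t_j)^{d-1}$. ∎

## 3. Comparison with the original proof

For $d=1$, the operation $(*)$ turns the hyperconnectivity matrix into a row-scaled incidence matrix of $K_n$. This is the familiar fact that $1$-hyperconnectivity gives the graphic matroid [5]. Section 2 is that same argument with $A$ in place of $\mathbb R$.

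The original proof is already short, but Section 2 dispenses with each of its intermediate steps.

| Step in [3] | In Section 2 |
|---|---|
| Define polynomial rigidity matrices and their matroid (Definition 2.4). | Not needed: the given matrices are compared directly. |
| Show that this matroid is independent of $n$ chosen bases (Lemma 2.3). | Column $i$ is multiplied by the invertible element $u_i$. |
| Construct two families of polynomials for each vertex, which must be seen to be bases (Theorem 2.5). | Nothing is constructed: the multiplier is the given vector $h_i$, with inverse $1-t_iz$ or $e^{-t_iz}$. |
| Prove a separate invariance lemma, which handles $H(m)$ (Lemma 2.1). | This is another instance of $(*)$. |

The idea of comparing the matrices by operations on rows and blocks is due to [3], as are the row factors. Written in coordinates, the two multiplications by $h_i$ are the changes of basis used there. Thus the resulting isomorphisms are the same, but they now come from a single rule and need not be found separately.

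## 4. Two complements

Theorem 1 is fully proved above. This section derives two further statements from [3].

### Bipartite graphs

The following theorem is proved in [3] with a second auxiliary construction, the affine rigidity matrix. It too is an instance of $(*)$.

**Theorem 2** ([3, Theorem 4.4]). *Let $\{1,\dots,n\}=X\sqcup Y$ and $x_1,\dots,x_n\in\mathbb R^{d-1}$. On the edges between $X$ and $Y$, the following matroids coincide:*

1. *the hyperconnectivity matroid of the vectors $(x_i,1)$;*
2. *the bar-and-joint matroid of the points $(x_i,0)$ for $i\in X$ and $(x_j,1)$ for $j\in Y$.*

*Proof.* Put $u_i=(-x_i,1)$ for $i\in X$ and $u_j=(x_j,1)$ for $j\in Y$. In the rows under consideration, the vectors indexed by $X$ occur only in the columns indexed by $Y$, and vice versa. So on these rows, $H(u)$ is the matrix in (1) with the first $d-1$ coordinates negated in each column indexed by $Y$. It therefore has the same matroid.

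Make $\mathbb R^{d-1}\times\mathbb R$ into a commutative algebra by $(x,a)(y,b)=(bx+ay,\ ab)$. Its identity is $(0,1)$, and $(x,1)$ has inverse $(-x,1)$. For $i\in X$ and $j\in Y$,
$$u_iu_j=(x_j-x_i,\,1)=(x_j,1)-(x_i,0).$$
So $(*)$ gives the rows of the matrix in (2), up to sign. ∎

### Other conics

As noted in [3], the parabola in Theorem 1 may be replaced by any nondegenerate conic. Indeed, any $n$ distinct points on such a conic are the images of points $q_i=(t_i,t_i^2)$ under a projective transformation, and cofactor matroids are projectively invariant (see [6]). For completeness, here is a proof of this standard invariance.

Write the transformation as $\varphi=f/\ell$, where $f:\mathbb R^2\to\mathbb R^2$ and $\ell:\mathbb R^2\to\mathbb R$ are affine and every $\ell(q_i)\ne0$. The affine map
$$y\mapsto \ell(y)f(q_i)-\ell(q_i)f(y)$$
vanishes exactly at $y=q_i$, because $\varphi$ is injective on the projective plane. It therefore equals $L_i(q_i-y)$ for some invertible linear map $L_i$. Applying this at both $i$ and $j$ gives
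$$\ell(q_i)\,\ell(q_j)\,\bigl(\varphi(q_i)-\varphi(q_j)\bigr)=L_i(q_i-q_j)=L_j(q_i-q_j).$$

An invertible linear substitution acts invertibly on binary forms of degree $d-1$. Hence $c(L_iv)=S_i\,c(v)$ for an invertible linear map $S_i$. Applying $S_i$ to column $i$ of $C(q)$, for each $i$, now gives $C(\varphi(q))$ up to the nonzero row factors $(\ell(q_i)\ell(q_j))^{d-1}$. So the two matroids are equal. ∎
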